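\documentclass[11pt]{article}
\usepackage{amsmath, amssymb}
\newcommand{\qed}{\hfill\vrule height6pt width6pt depth0pt \medskip}
\newcommand{\eps}{\varepsilon}
\title{Shortest paths in the four-peg Tower of Hanoi graph in nearly linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For two arbitrary states of the Tower of Hanoi with four pegs and $n$ discs, we show how to compute their distance $d$ exactly in time $O(n+d^\eps)$, for any fixed $\eps>0$, and how to write down a shortest path in time $O(n)+d\,(\log d)^{O(1)}$. Since $d\le 2^{O(\sqrt n)}$, a search through $4^n$ states is replaced by a computation that takes hardly longer than making the moves. The main ingredient is a stability form of Bousch's theorem, which shows that a shortest path passes regularly through states with very short descriptions. The same methods show that almost every state is farther from a perfect state than the other perfect states are, by a constant factor. This proves a conjecture of Korf and Felner for all large $n$.
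\end{abstract}

\subsection*{1. Introduction}

In the \emph{Tower of Hanoi}, $n$ discs of distinct sizes are distributed over several pegs. They are moved one at a time, from the top of one peg to the top of another, and a disc may never cover a smaller one. The states and the moves form the \emph{Hanoi graph}. A state is \emph{perfect} if all the discs are on one peg.

With three pegs, shortest paths in this graph are well understood. Hinz \cite{hinz92} showed how to join two arbitrary states by a shortest path, a task he called the ``p2'' problem. Romik \cite{romik} found a finite automaton which makes the one nontrivial decision involved, namely whether the largest disc moves once or twice. No two states are farther apart than two perfect ones, whose distance is $2^n-1$. The average distance is asymptotically $\frac23\cdot2^n$ from a perfect state, and $\frac{466}{885}\cdot 2^n$ between two random states \cite{chan,hinz89}.

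With four pegs, much less is known. The distance between two perfect states was determined only in 2014, when Bousch \cite{bousch} proved that it equals the Frame--Stewart number $\Phi(n)$, which is of order $\sqrt n\,2^{\sqrt{2n}}$. Earlier lower bounds were due to Szegedy \cite{szegedy} and to Chen and Shen \cite{chenshen}, and Grosu \cite{grosu} extended Bousch's work to paths that move every disc. The p2 problem was taken up by Aumann, G\"otz, Hinz and Petr \cite{aumann}, who showed that the largest disc may now have to move three times. Exact distances have been obtained by breadth-first and heuristic search among the $4^n$ states \cite{aumann,korf}, and we know of no earlier algorithm with a proven running time of $2^{o(n)}$.

These searches also revealed an anomaly. For $n=15$ there are states at distance $130$ from a perfect state, although $\Phi(15)=129$. Korf and Felner \cite{korf} report the same phenomenon for $n=20,21,22$, and conjectured that it occurs for every $n\ge20$ (see also \cite{book}, Chapter 5).

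Here we solve the four-peg p2 problem in essentially optimal time. If two states are at distance $d$, our algorithm finds $d$ in time $O(n+d^\eps)$, which is $2^{O(\eps\sqrt n)}$ in the worst case. It then produces a shortest path in time $O(n)+d\,(\log d)^{O(1)}$. Merely reading the input and writing the output takes time $n+d$. We also show that for large $n$ the anomaly is the rule. If $X$ and $Y$ are random states, then with probability tending to $1$,
$$ d(0^n,Y)\ge 1.05\,\Phi(n), \qquad d(X,Y)\ge 1.1\,\Phi(n). $$
So, in contrast with three pegs, even the \emph{average} distance exceeds the distance between perfect states. Both results are asymptotic. The constants in the algorithm are large, and we do not reach the threshold $20$ of the conjecture. Whether $d$ can be computed in time polynomial in $n$ remains open.

Section 2 contains the definitions and the known results that we use. In section 3 we study the parts of a shortest path in which the large discs use only three pegs. In section 4 we prove that a shortest path keeps returning to states that can be described with few bits (Theorem 1). In section 5 these two facts are combined into the algorithm (Theorem 2), and section 6 treats random states (Theorem 3).

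\subsection*{2. The four-peg Hanoi graph}

Number the discs $1,\dots,n$ from the smallest to the largest, and the pegs $0,1,2,3$. A state is a word $x=x_n\dots x_1$, where $x_i$ is the peg of disc $i$. A move \emph{touches} two pegs, which form its \emph{pair}. An \emph{interval} is the part of a path between two times, and intervals are \emph{disjoint} if they have no move in common. Deleting some discs from a path leaves a legal path, and the legality of a move does not depend on the positions of larger discs. Logarithms are to base $2$.

The Frame--Stewart numbers are defined by $\Phi(0)=0$ and
$$ \Phi(n)=\min_{1\le k\le n}\left(2\Phi(n-k)+2^k-1\right). $$
It is known \cite{kmp} that $\Phi(n+1)-\Phi(n)=2^r$, where $r$ is the largest integer with $r(r+1)/2\le n$. We interpolate $\Phi$ linearly, so that it is increasing and convex. We have $\Phi(n+1)\le3\Phi(n)$ for $n\ge1$, and summing the differences gives
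\begin{equation}\label{asym}
\Phi(n)=\sqrt{2n}\;\varphi\!\left(\sqrt{2n}-\tfrac12\right)\left(1+O(n^{-1/2})\right),
\end{equation}
where $\varphi(r+\theta)=(1+\theta)2^r$ for integer $r$ and $0\le\theta\le1$. In particular, if $m=\sqrt{2j}$ and $|h-j|\le m\log m$, then
\begin{equation}\label{scale}
\begin{gathered}
\log\Phi(h)=m+O(\log m),\qquad \Phi(h+1)-\Phi(h)=\Theta(\Phi(h)/m),\\
\Phi(h+m)=2\Phi(h)\left(1+O(m^{-1}\log m)\right).
\end{gathered}
\end{equation}
Thus $m$ more discs double the work. We use three published results.

\begin{itemize}
\item[(F1)] On three pegs, any two states of $k$ discs are at distance at most $2^k-1$, with equality for different perfect states \cite{hinz89}. A path that moves $k\ge1$ different discs has at least $2^{k-2}$ moves \cite{szegedy}.
\item[(F2)] On four pegs, taking $k$ discs from one peg to another requires at least $\Phi(k)$ moves \cite{bousch}.
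\item[(F3)] On four pegs, a path that moves $k$ different discs has at least $\Phi(k)/4$ moves. (Grosu \cite{grosu} shows that the minimum is $k$ for $k\le2$ and $(\Phi(k)+7)/4$ otherwise.)
\end{itemize}

Following a path and then retracing its mirror image gives a standard consequence of (F2).

\begin{itemize}
\item[(F4)] If $k$ discs start on peg $a$, and later $a$ and a second peg are both free of them, then they have made at least $\Phi(k)/2$ moves.
\end{itemize}

We also need two upper bounds. (For earlier bounds on the diameter, see \cite{berend}.)

\paragraph{Lemma 1.} (i) Every state is within distance $2\Phi(n)$ of every perfect state.

(ii) If $x$ has $s$ discs off peg $a$ and $y$ has $s'$ discs off peg $b$, where possibly $a=b$, then $d(x,y)\le\Phi(n)+n(2^s+2^{s'}-2)$.

\paragraph{Proof.} We use induction on $n$. Let $k$ attain the minimum defining $\Phi(n)$, and call the $k$ largest discs large and the others small.

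(i) To reach $0^n$, gather the small discs on peg $1$, and bring the large discs that are not on $1$ to $0$. Move the small discs to $2$, bring all the large ones to $0$, and move the small ones to $0$. This takes at most $4\Phi(n-k)+2(2^k-1)=2\Phi(n)$ moves.

(ii) Choose $c\notin\{a,b\}$. By (F1) we can empty $c$ in $x$ with at most $2^s-1$ moves not touching $a$, and in $y$ with at most $2^{s'}-1$ moves not touching $b$. To join the resulting states, gather the small discs on $c$, rearrange the large ones on the other three pegs, and take the small ones to their places. The first and last of these stages are bounded by induction, with $s'=0$ and $s=0$ respectively. \qed

Now fix a \emph{height} $j$. Call the discs $>j$ and their moves \emph{big}, and the others \emph{small}. An interval is a \emph{$j$-round} if its big moves touch all four pegs. It is a \emph{$j$-run avoiding $a$} if none of its big moves touches $a$. This distinction goes back to \cite{szegedy,chenshen}.

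\paragraph{Lemma 2.} (i) In a $j$-round every small disc moves, so there are at least $\Phi(j)/4$ small moves.

(ii) A $j$-run of a shortest path has at most $4\Phi(j)$ small moves.

(iii) An interval that does not contain $K$ disjoint $j$-rounds can be cut into fewer than $2K$ $j$-runs.

\paragraph{Proof.} (i) A small disc that stays put blocks its peg. Now use (F3). (ii) One could gather the small discs on the avoided peg, make the big moves, and then distribute the small discs. (iii) Cut off shortest initial rounds for as long as possible. Each of them is a run followed by a single move. \qed

In a shortest path, two consecutive big moves have different pairs, since otherwise the second undoes the first and both can be deleted. If the two pairs share a peg, we call the interval between the two moves a \emph{$j$-step}, and the peg that belongs to neither pair its \emph{idle peg}. In a $j$-run avoiding $a$, any two consecutive big moves enclose a step with idle peg $a$.

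At a big move of such a run, the small discs off $a$ are all on one peg. Their state is therefore determined by the pair and by the \emph{set} of small discs off $a$. Moreover, a permutation of the pegs fixing $a$ takes any two different pairs avoiding $a$ to any other two, in order. This gives the following principle.

\begin{itemize}
\item[(R)] By relabeling pegs, a step with idle peg $a$ can be copied between any two different pairs avoiding $a$. The copy has the same number of moves and the same effect on the set of small discs off $a$.
\end{itemize}

A step is \emph{pure} if none of its moves touches the idle peg. In a pure step the $k$ small discs off the idle peg pass from one peg to another using three pegs. In a shortest path this takes exactly $2^k-1$ moves.

\subsection*{3. The structure of a run}

Our aim in this section is to show that a long run consists almost entirely of pure steps. Call a shortest path \emph{normal} if, for every $j$ and every $j$-run, all the pairs of consecutive pure steps belong to a single maximal string of consecutive pure steps. This string is the \emph{core} of the run. If no two consecutive steps are pure, the core is empty and the run is \emph{rough}.

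\paragraph{Lemma 3.} Any two states are joined by a normal path.

\paragraph{Proof.} Put $c_t=1$ if the moves numbered $t-1,t,t+1$ together touch all four pegs, and $c_t=0$ otherwise. Choose a shortest path that maximizes $\sum tc_t$. Suppose that a $j$-run avoiding $a$ contains two pairs of consecutive pure steps with an impure step between them. Let $k$ and $k'$ be the numbers of small discs off $a$ in the earlier and the later pair.

By (R) we may repeat a step of one pair and omit a step of the other, keeping the sequence of big moves and relabeling the steps in between. This changes the length by $\pm(2^k-2^{k'})$, and both signs are possible. Hence $k=k'$.

Now repeat a step of the earlier pair and omit one of the later pair. Relabeling preserves the value of $c$ at each small move. It also preserves the value at the big move between two given steps, because that value only records whether the neighboring moves touch $a$ and the other peg outside the pair. So the sequence $(c_t)$ gains $2^k$ zeros in the middle of the earlier pair and loses $2^k$ zeros in the middle of the later one.

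There is a $1$ between these two places. Otherwise, since consecutive moves have different pairs, all the moves between them would use the same three pegs, and $a$ would not be touched. Thus $\sum tc_t$ has increased, a contradiction. \qed

From now on, runs and rounds are taken in normal paths. Let $B(j)$ be the largest number of steps in a rough $i$-run with $i\le j$, over all normal paths with any number of discs. \emph{At most $2B(j)$ steps of a $j$-run lie outside its core.}

\paragraph{Lemma 4.} $B(j)\le 2^{O(\sqrt j/\log j)}$.

\paragraph{Proof.} Consider a rough $j$-run avoiding $a$. We first prove the weaker bound
\begin{equation}\label{weak}
B(j)=O\left(\Phi(j)^{0.95}\right),
\end{equation}
by an argument of John--Nirenberg type. Assign to each impure step the number $\Phi(z)$, where $z$ is the largest disc that touches $a$ in it. All discs $\le z$ move in this step, so they make at least $\Phi(z)/4$ moves. In any block of successive impure steps, Lemma 2(ii) applied at the largest $z$ shows that the sum of the assigned numbers is at most $16$ times their maximum.

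A sequence of numbers $\ge1$ with this property and with sum $S$ has at most $40S^{0.95}$ terms. Indeed, removing the largest term leaves two such sequences with $S_1+S_2\le15S/16$. By induction and concavity, the number of terms is at most
$$ 1+40\cdot2^{0.05}(15S/16)^{0.95}\le 1+39S^{0.95}\le40S^{0.95}. $$
Here $S\le16\Phi(j)$, and of any two consecutive steps one is impure. This proves (\ref{weak}).

Now let $j$ be large and $m=\sqrt{2j}$, and choose $L$ with $\sqrt m\le\Phi(j)/\Phi(L)\le3\sqrt m$. Call a step a \emph{break} if a disc $>L$ touches $a$ in it. A break has at least $\Phi(L)/4$ moves, so there are $O(\sqrt m)$ breaks. They divide the other steps into $O(\sqrt m)$ \emph{pieces}. Within a piece, the number $w$ of discs in $(L,j]$ that are off $a$ is constant, and each $j$-step consists of at least $2^w$ $L$-steps. A piece, with its bounding moves, is an $L$-run. Its core contains at most one whole $j$-step, by roughness, and meets at most two others. Therefore
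\begin{equation}\label{piece}
\text{a piece has at most } 2^{1-w}B(L)+3 \text{ $j$-steps.}
\end{equation}

Let $s=\lceil\log m\rceil$. We claim that at most $42$ pieces have $w\le s$. Let $t_0<\dots<t_r$ be their starting times, with $r\ge1$. Let $T$ be the number of moves of discs $\le j$ in $[t_0,t_r]$, and let $z\in(L,j]$ be the largest disc that touches $a$ there, say in $[t_{i-1},t_i]$. At either end of $[t_{i-1},t_i]$, with $2\Phi(L)$ extra moves we could put all but $s$ of the discs $<z$ on $a$. By (F4), applied on both sides of the move of $z$, this interval has at least $\Phi(z-1-s)-4\Phi(L)$ small moves. Each of the other $r-1$ intervals contains a break. Hence
$$ T\ge\Phi(z-1-s)-4\Phi(L)+(r-1)\Phi(L)/4. $$

On the other hand, here is another route from time $t_0$ to time $t_r$. Gather the discs $\le L$ on $a$. Make all the big moves, each after rearranging the at most $s$ small discs off $a$ on the other three pegs. With one more such rearrangement, put the discs in $(z,j]$ in their final places. Use Lemma 1(ii) to do the same for the discs in $(L,z]$, leaving the discs $\le L$ on $a$, and finally distribute these. By (\ref{weak}),
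$$ T\le\Phi(z)+4\Phi(L)+O\left((B(j)+j)2^s\right)\le\Phi(z)+5\Phi(L). $$
Since $\Phi(z)-\Phi(z-1-s)=O(s\Phi(j)/m)\le\Phi(L)$, we get $r\le41$, as claimed.

Summing (\ref{piece}) over all the pieces, we find that our run has at most $85B(L)+O(\sqrt m)$ steps. By (\ref{asym}), $\sqrt{2L}=m-\frac12\log m+O(1)$. So $O(m/\log m)$ iterations of this recursion lead to a bounded height, and the lemma follows. \qed

\subsection*{4. Simple states on a shortest path}

Write a state as a concatenation of maximal constant blocks, of lengths $g_1,\dots,g_r$, and define its \emph{complexity} to be $\sum(1+\log g_i)$. There are $2^{O(s)}$ states of complexity at most $s$, since each has a code of $O(s)$ bits. Complexity is subadditive under concatenation. It does not increase when the largest discs are deleted, or when the contents of several pegs are merged. By concavity, a word of length at most $N$ in which all but $r$ letters are equal has complexity
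\begin{equation}\label{compl}
O\left((r+1)\log\left(2+N/(r+1)\right)\right).
\end{equation}

\paragraph{Theorem 1 - Simple states.} For every $\eps>0$ there is a $K$ with the following property. In a normal path, every interval that contains $K$ disjoint $j$-rounds contains a time at which the state of the discs $\le j$ has complexity at most $\eps\sqrt j+K$.

\medskip
The idea is to apply Bousch's bound on successively smaller scales. Any deviation from the Frame--Stewart pattern improves the resulting lower bound, while Lemma 1 limits the total improvement. So the deviations must die out.

We may assume that $j$ is large. Throughout this section $m=\sqrt{2j}$, and all the heights and sizes that occur are within $m\log m$ of $j$, so that (\ref{scale}) applies.

\subsubsection*{4.1. Clearings and transfers}

A \emph{clearing} of peg $a$ of height $h$ is an $h$-run avoiding $a$ that is adjoined, at one end, by a move of a disc $>h$ touching $a$. The other end, which may be the earlier or the later one, is the \emph{base}. The \emph{size} $\alpha$ of the clearing is the number of discs $\le h$ on $a$ at the base. Its \emph{cost} is the number of moves of discs $\le h$ in it. By (F4), the cost is at least $\Phi(\alpha)/2$.

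For $a\ne b$, a \emph{transfer} from $a$ to $b$ of height $h$ is an $h$-run avoiding $a$ followed by an $h$-run avoiding $b$. Either run may be empty. Let $s$ be the number of discs $\le h$ off $a$ at the start, and $s'$ the number off $b$ at the end. The \emph{defect} of the transfer is $\delta=s+s'$.

If an interval is \emph{not} a transfer from $a$ to $b$ of height $h$, then its first move of a disc $>h$ touching $a$ comes no later than its last move of a disc $>h$ touching $b$. The interval then contains disjoint clearings of $a$ and of $b$, of height $h$, based at its two ends.

A transfer is \emph{tight} if it has at most $16B(h)$ moves of discs $>h$ and is not a transfer from $a$ to $b$ of height $h-1$. By (F1) and Lemma 4, only $O(m/\log m)$ discs $>h$ move in a tight transfer. By the previous paragraph, it contains two disjoint clearings of height $h-1$, based at its ends, whose sizes satisfy
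\begin{equation}\label{halves}
\alpha_1,\alpha_2\ge h-\delta-1,\qquad \alpha_1+\alpha_2\ge2h-\delta-2.
\end{equation}

\paragraph{Lemma 5.} (i) A transfer from $a$ to $b$ with $h-\delta\ge1$ contains a tight transfer from $a$ to $b$ with height $h'\le h$ and defect $\delta'$, such that $h'-\delta'\ge h-\delta$. For every $H\ge h$, the number of discs $\le H$ off $a$ is no larger at the new start than at the old one.

(ii) In a tight transfer with $\delta\le m/2$, the discs $\le h$ make at most $\Phi(h+1)$ moves.

\paragraph{Proof.} (i) We apply two operations for as long as possible. First, if the interval is also a transfer of height $h-1$, lower the height by one. In this case disc $h$ cannot both start on $a$ and end on $b$, since it would be on both pegs where the two runs meet. So the defect drops, and $h-\delta$ does not decrease.

Second, suppose that the first run has $\ell\ge4B(h)+5$ big moves. Its core has $r\ge\ell-1-2B(h)$ steps, with $k$ small discs off $a$, say. We could make all $\ell$ big moves at the start, using $\ell+1$ rearrangements of the $s$ small discs off $a$, and then replace the core by a single rearrangement. As the path is shortest,
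$$ (r-1)(2^k-1)\le(\ell+1)(2^s-1). $$
Since $r-1\ge(\ell+1)/2$, this gives $k\le s$. Advance the start of the interval to the end of the core. Then $s$ does not increase, and no larger disc has touched $a$ in the discarded part. Treat the second run symmetrically.

Both operations have the required properties, and when neither applies the transfer is tight.

(ii) We could make the big moves of the first run at the start and those of the second run at the end, as above, and use Lemma 1(ii) in between. This takes $\Phi(h)+O((B(h)+h)2^{\delta})$ small moves, which is at most $\Phi(h+1)$ by (\ref{scale}) and Lemma 4. \qed

\subsubsection*{4.2. Splitting a clearing}

We work with an error term $\eta$, which is one of
$$ \eta_1=\left\lceil m/\sqrt{\log m}\,\right\rceil,\qquad \eta_2=\left\lceil\log^2m\right\rceil. $$
A \emph{halt} of height $v$ on peg $c$ is a time at which at most $m+\eta$ of the discs $\le v$ are off $c$.

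Call a $v$-run \emph{long} if it has more than $2B(v)$ steps. A run that is not long moves only $O(m/\log m)$ discs $>v$. A long run avoiding $c$ has a pure step, and the number $k$ of small discs off $c$ in this step satisfies $2^k-1\le4\Phi(v)$. Hence \emph{a long $v$-run avoiding $c$ contains a halt of height $v$ on $c$.}

In the next two lemmas we are given a clearing of peg $a$, with height $h$, size $\alpha$ and cost $T$. We assume that
\begin{equation}\label{hyp}
\text{either}\quad \eta=\eta_1,\ T=O(\Phi(\alpha)),\qquad\text{or}\quad \eta=\eta_2,\ T\le\tfrac34\Phi(\alpha).
\end{equation}
Reversing time if necessary, we take the base to be the earlier end. Choose $v$ so that exactly $\eta$ of the $\alpha$ discs counted by the size are larger than $v$. Then $\alpha-\eta\le v<h$.

\paragraph{Lemma 6.} The clearing contains a halt of height $v$ on a peg $c\ne a$.

\paragraph{Proof.} By Lemma 2 the clearing consists of $O(1)$ $v$-runs. All the $\eta$ discs leave $a$, so $\Omega(\eta)$ of them do so in the same run. This run avoids a peg $c\ne a$. If $\eta=\eta_1$ it is long, and we are done.

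Let $\eta=\eta_2$. By (F1) the run has $2^{\Omega(\eta)}$ steps, so one of them has $o(\Phi(\alpha))$ moves. Let $i$ be the largest disc that touches $c$ in this step, or $i=0$ if there is none. All discs $\le i$ move in the step, so $\Phi(i)=o(\Phi(\alpha))$ by (F3). Let $w$ be the number of discs in $(i,v]$ that are off $c$ during the step.

Suppose that $w\le\eta_1$. Following the path from the base to this step and then gathering the discs $\le i$ on $c$, we would take $\alpha-o(m)$ discs from $a$ to $c$. By (F2), $T+2\Phi(i)\ge(1-o(1))\Phi(\alpha)$, contrary to (\ref{hyp}).

Hence $w>\eta_1$. The step, with its bounding moves, is an $i$-run with at least $2^w$ $i$-steps. By Lemma 4, at least $2^{w-1}$ of them lie in its core. If $k$ discs $\le i$ are off $c$ in the core, then
$$ T\ge 2^{w-1}(2^k-1)+2^w-1\ge2^{w+k-1}. $$
Thus $w+k\le m+O(\log m)$, and any time in the core is a halt. \qed

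\paragraph{Lemma 7.} The clearing contains two disjoint clearings, of smaller height, whose sizes satisfy
$$ \alpha_1,\alpha_2\ge\alpha-m-3\eta,\qquad \frac{\alpha_1+\alpha_2}{2}\ge\alpha-m+\frac{\delta}{2}-3\eta $$
for some \emph{gain} $\delta\in[0,m]$. If $\delta<m$, the new clearings are the two clearings (\ref{halves}) of a tight transfer of defect $\delta$, which lies in the given clearing and has height $h'\ge\alpha-m-2\eta$. Moreover, if $H\ge h$ and $s$ discs $\le H$ are off $a$ at the base, then throughout this transfer at most $s+O(m/\log m)$ discs in $(h',H]$ are off $a$.

\paragraph{Proof.} Let $I$ be the interval from the base to the halt of Lemma 6. If $I$ is not a transfer from $a$ to $c$ of height $v$, it contains disjoint clearings of sizes $\alpha-\eta$ and at least $v-m-\eta\ge\alpha-m-2\eta$. We can then take $\delta=m$.

Otherwise $I$ is a transfer whose height exceeds its defect by at least $(\alpha-\eta)-(m+\eta)$. Lemma 5(i) gives a tight transfer with $h'-\delta'\ge\alpha-m-2\eta$. By (\ref{halves}), its two clearings have sizes at least $h'-\delta'-1$, and their average size is at least $(h'-\delta')+\delta'/2-1$. Take $\delta=\min(\delta',m)$. The last assertion holds at the start of the transfer by Lemma 5(i), and only $O(m/\log m)$ discs $>h'$ move during the transfer. \qed

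\subsubsection*{4.3. Proof of Theorem 1}

Let $\eps_0>0$ be small in terms of $\eps$, and fix an integer $g>14/\eps_0$.

\emph{Step 1: there is a tight transfer of height at least $j$ and defect at most $\eps_0m$.} Take $\eta=\eta_1$ and $J=j+\lceil(g+3)m\rceil$. If $K$ is large enough, our interval contains two disjoint $J$-rounds, since otherwise Lemma 2 gives $K\Phi(j)/4\le12\Phi(J)$. Pass to the shortest initial interval that contains two. In it, the discs $\le J$ make at most $20\Phi(J)$ moves.

The first round moves all discs $\le J$ and consists of $O(1)$ $(J-\eta)$-runs. One of these is long, so there is a halt of height $J-\eta$. A disc $>J$ touches the peg of this halt in the second round. The halt is therefore the base of a clearing of size at least $J-m-2\eta$.

Apply Lemma 7 to this clearing, then to the two resulting clearings, and so on for $g$ generations. Let $\bar\delta_i$ be the average gain in generation $i$. We obtain $2^g$ disjoint clearings, of average size
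$$ \bar\alpha\ge J-(g+1)m+\tfrac12\textstyle\sum_i\bar\delta_i-o(m). $$
By convexity their total cost is at least $2^g\Phi(\bar\alpha)/2$, and it is at most $20\Phi(J)$. By (\ref{scale}), $\sum\bar\delta_i\le14m$. So some gain is less than $\eps_0m$, and the corresponding tight transfer has height at least $J-(g+1)m-o(m)\ge j$.

\emph{Step 2: the defect can be halved.} Take $\eta=\eta_2$, and consider a tight transfer of height $h$ and defect $\delta$, where $m/\log^2m\le\delta\le\eps_0m$. Starting from its two clearings (\ref{halves}), apply Lemma 7 for three generations.

We must check (\ref{hyp}). After $i\le2$ generations there are $2^{i+1}$ disjoint clearings, each of size $\alpha\ge h-\delta-im-O(\eta)$. Each costs at least $\Phi(\alpha)/2\ge(1-O(\eps_0))2^{-i-1}\Phi(h)$, and together they cost at most $\Phi(h+1)$, by Lemma 5(ii). So each costs at most $(1+O(\eps_0))\Phi(\alpha)/2\le\frac34\Phi(\alpha)$, as required.

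The $16$ clearings of the third generation have average size
$$ \bar\alpha\ge h-\tfrac12\delta-3m+\tfrac12(\bar\delta_1+\bar\delta_2+\bar\delta_3)-O(\eta), $$
and $8\Phi(\bar\alpha)\le\Phi(h+1)$. By (\ref{scale}),
$$ \bar\delta_1+\bar\delta_2+\bar\delta_3\le\delta+O(\eta). $$
Hence every gain in the three generations is at most $9\delta<m$, and is therefore the defect of a tight transfer. Also, some gain is at most $\delta/3+O(\eta)\le\delta/2$.

\emph{Step 3: conclusion.} Start with the transfer of Step 1 and repeat Step 2 until the defect is below $m/\log^2m$. Including the intermediate generations, we get nested tight transfers $I_0\supseteq I_1\supseteq\dots\supseteq I_q$, where $q=O(\log\log m)$. Their heights and defects satisfy
$$ h_0\ge j,\qquad 0\le h_i-h_{i+1}\le3m,\qquad \delta_i=O(\eps_0m\,2^{-i/3}),\qquad \delta_q<m/\log^2m. $$
In particular, all the heights stay within $m\log m$ of $j$.

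Consider the state at either end of $I_q$. All but $\delta_q$ of the discs $\le h_q$ are on one peg. For $i<q$, the last assertion of Lemma 7, with $H=h_i$, shows that all but $\delta_i+O(m/\log m)$ of the discs in $(h_{i+1},h_i]$ are on one peg. By (\ref{compl}), the state of the discs $\le h_0$ has complexity
$$ O\left(\eps_0\log(1/\eps_0)\,m\right)+O\left(m(\log\log m)^2/\log m\right). $$
This is at most $\eps\sqrt j$ if $\eps_0$ is small and $j$ is large. \qed

\subsection*{5. Computing a shortest path}

Like the three-peg automaton of \cite{romik}, our algorithm treats the discs from the largest to the smallest. It has to remember what the moves of the larger discs require of the smaller ones. Lemma 4 makes the record of a single run short. Theorem 1 allows us to cut the problem into independent parts whenever the runs become too many.

\subsubsection*{5.1. The recursion}

A \emph{script} for the discs $1,\dots,j$ is a sequence of instructions of two kinds.
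\begin{itemize}
\item A \emph{demand} is a pair $D$ of pegs, which must be empty at that moment.
\item A \emph{jump} is a quadruple $(a,D,D',k)$, where $D,D'$ are pairs avoiding $a$. At that moment the pegs in $D$ must be empty and exactly $k$ discs must be off $a$. These discs are carried, free of charge, to the peg outside $D'\cup\{a\}$.
\end{itemize}
A jump \emph{begins} with $D$ and \emph{ends} with $D'$, while a demand begins and ends with its pair. Let $F_j(x,w,y)\in[0,\infty]$ be the least number of ordinary moves needed to go from $x$ to $y$ while carrying out the script $w$ in order. Then $d(x,y)=F_n(x,\emptyset,y)$. We use three rules.

\emph{Rule A (remove the largest disc).} Choose a way for disc $j$ alone to go from $x_j$ to $y_j$ through $w$, ignoring the counts $k$, with $r$ ordinary moves. Form $w'$ by inserting the pair of each of these moves as a demand, and by decreasing $k$ by one in each jump at which disc $j$ is off $a$. If $x',y'$ denote the states without disc $j$, then
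$$ F_j(x,w,y)\le r+F_{j-1}(x',w',y'). $$

\emph{Rule B (pay in advance).} Take a stretch of $w$ that begins with $D$, ends with $D'$, and consists of demands avoiding $a$ and of jumps that all have the parameters $a$ and $k$. Suppose that at $r$ places in it, one instruction ends with a pair and the next begins with a different pair. Form $w'$ by replacing the stretch with the jump $(a,D,D',k)$, keeping its first and last instructions if they are demands. Then
$$ F_j(x,w,y)\le r(2^k-1)+F_j(x,w',y). $$
Indeed, at the moment of the new jump we can carry out the whole stretch, moving the $k$ discs on three pegs at each change of pair.

\emph{Rule C (cut).} For every state $z$,
$$ F_j(x,ww',y)\le F_j(x,w,z)+F_j(z,w',y). $$

A \emph{chain} is a sequence of demands that avoid a common peg, with successive demands different. By (R), $F_j$ does not change if a chain is replaced by another with the same avoided peg, length, first pair and last pair. A \emph{description} of a script lists it as a concatenation of jumps and chains, and records only these four data for each chain.

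\subsubsection*{5.2. The algorithm}

\paragraph{Theorem 2 - The four-peg p2 problem.} For every $\eps>0$ there is a deterministic algorithm which, given two states of $n$ discs on four pegs, computes their distance $d$ in time $O(n+d^\eps)$. It produces a shortest path between them in additional time $d\,(\log d)^{O(1)}$.

\paragraph{Proof.} Let $x,y$ be the given states. We first compute $d$ in time $2^{O(\eps\sqrt n)}$, with an absolute constant in the exponent. Take $K\ge3$ as in Theorem 1. Call a state of the discs $\le j$ \emph{simple} if its complexity is at most $\eps\sqrt n+K$, or if it is the restriction of $x$ or of $y$. Call a description \emph{short} if it has at most $C$ items, its chains have length at most $CB(n)$, and its counts lie in $[0,n]$. Here $C$ is a sufficiently large constant depending on $K$, and $B(n)$ stands for the bound of Lemma 4. There are $2^{O(\eps\sqrt n)}$ simple states and $2^{o(\sqrt n)}$ short descriptions.

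\emph{The table.} For $j=1,\dots,n$ in turn, we tabulate an upper bound on $F_j$ for all pairs of simple states and all short descriptions. For $j=1$ we compute the exact values. For $j>1$ we take the best bounds that Rule A gives from the previous table. We then improve them by $C$ passes of Rules B and C, using only simple states and short descriptions.

The cheapest application of a rule between given descriptions is found by a shortest path computation in an auxiliary graph. A path in this graph writes the scripts involved from left to right. A vertex records the position reached in each description, the last pairs written, and the peg of disc $j$ or the parameters of the stretch. The size of the graph is polynomial in $n$ and $B(n)$, and $F_1$ is computed in the same way. So the total time is $2^{O(\eps\sqrt n)}$.

\emph{The table gives the exact distance.} The entry for $(x,\emptyset,y)$ at height $n$ is at least $d$. For the reverse inequality we fix a normal path from $x$ to $y$ and follow it from $j=n$ down to $j=1$. At height $j$ the path will be cut into segments, with the following properties.
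\begin{enumerate}
\item At each cut, the state of the discs $\le j$ is simple.
\item Each segment has fewer than $3K$ disjoint $j$-rounds.
\item The script of a segment lists the pairs of its big moves, except that every maximal string of two or more consecutive pure $j$-steps with a common idle peg is represented by one jump. (Steps already represented by a jump at a greater height are included.)
\end{enumerate}
At height $n$ there is one segment, and its script is empty. In general a segment consists of $O(K)$ $j$-runs. By normality, each run contributes $O(1)$ jumps and $O(B(n))$ demands. So the script has a short description.

To pass to height $j-1$, apply Rule A with the moves that disc $j$ actually makes outside the jumps. In a shortest path, disc $j$ does not return to a peg while the larger discs are at rest, so it moves at most three times between two instructions. The discs $\le j$ make $O(K\Phi(j))$ moves in the segment, so by Lemma 2(i) the segment has $O(K)$ disjoint $(j-1)$-rounds. Hence the new script again has a short description.

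A pure $j$-step consists of pure $(j-1)$-steps, so $O(K)$ applications of Rule B restore property 3. For each newly absorbed step, the rule charges exactly the number of moves that the path makes in it.

Finally, divide a largest family of disjoint $(j-1)$-rounds in the segment into consecutive groups of $K$, with fewer than $K$ left over. In each group choose a time as in Theorem 1. If this time falls inside a jump with idle peg $a$, move it back to the start of the jump. This merges the contents of the pegs other than $a$, so the state remains simple. Cutting at these times by Rule C restores properties 1 and 2.

All the descriptions used are short if $C$ is large enough. Each move of the path is charged at most once, and the moves still uncharged at height $1$ solve the final scripts. Hence the table entry is at most $d$.

\emph{Writing the path.} Store with each entry the rule and the scripts that produced it. Unfolding the final entry gives a tree of depth $O(n)$. Nodes of value $0$ contribute no moves and need not be expanded, and there are at most $d$ other nodes at each depth. Rule A adds one instruction for each move charged, and an application of Rule B adds at most one. So the scripts at each depth have total length $O(nd)$. The rules, and the exchange of equivalent chains, convert solutions into solutions in one pass. The path is therefore assembled in time $d\,n^{O(1)}$.

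\emph{Discarding discs that cannot move.} It remains to reduce $n$ to $O(\log^2d)$, where we may assume $d\ge2$. For $M=1,2,4,\dots$, let $S$ consist of the top $M+1$ discs of each peg in $x$, or all the discs of the peg if there are fewer. Compute the distance $d_S\le d$ between the restrictions of $x$ and $y$ to $S$. Stop when $4d_S<\Phi(M+1)$ and $x,y$ agree outside $S$.

In that case, by (F3), a shortest path for $S$ moves at most $M$ discs. So on each peg that carries a discarded disc, the largest disc of $S$ never moves. The path therefore remains legal when the discarded discs are put back, and $d=d_S$.

Conversely, once $4d<\Phi(M+1)$, a shortest path from $x$ to $y$ moves at most $M$ discs. These all lie in $S$, and the test succeeds. So we stop with $M=O(\log^2d)$. After $O(n)$ preprocessing, the time is $2^{O(\eps\sqrt M)}=d^{O(\eps)}$ for the distance and $d\,M^{O(1)}$ for the path. Rescaling $\eps$ completes the proof. \qed

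\paragraph{Summary.} By Lemma 1, $d\le4\Phi(n)=2^{O(\sqrt n)}$. So the distance between any two states can be found in time $O(2^{\eps\sqrt n})$, for every $\eps>0$. For every pair of states, a shortest path can be constructed in a time that exceeds the size of the input and output by at most a polylogarithmic factor.

\subsection*{6. The case of random inputs}

A perfect state can be reached with a single three-peg rearrangement of the largest discs. A random state cannot, because some of the largest discs belong on the peg where the small discs are waiting. The halts of section 4 turn this remark into a lower bound.

\paragraph{Theorem 3.} Let $X,Y$ be independent, uniformly random states of $n$ discs on four pegs. With probability tending to $1$ as $n\to\infty$,
$$ 1.05\,\Phi(n)\le d(0^n,Y)\le2\Phi(n),\qquad 1.1\,\Phi(n)\le d(X,Y)\le4\Phi(n). $$
In particular, for all large $n$ the eccentricity of a perfect state exceeds $\Phi(n)$, as Korf and Felner conjectured, and the excess is of order $\Phi(n)$.

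\paragraph{Proof.} The upper bounds follow from Lemma 1(i). For the lower bounds we use the notation of section 4, with $j=n$ and $\eta=\eta_1$. By Hoeffding's inequality, the following hold with probability tending to $1$.
\begin{itemize}
\item In each of $X$ and $Y$, every set of $u\le2m$ consecutive discs has $u/4+O(m^{2/3})$ members on each peg.
\item For all pegs $a,b$, at least $\eta/20$ of the $\eta$ largest discs are on $a$ in $X$ and on $b$ in $Y$.
\end{itemize}
Take a normal path to $Y$, starting from $0^n$ or from $X$. We claim that
\begin{equation}\label{tail}
\text{after any halt of height $n-\eta$, at least $0.305\,\Phi(n)$ moves remain.}
\end{equation}

Consider a halt of height $h=n-O(m)$ on peg $a$. Let $z=h-u$ be the largest disc $\le h$ that is on $a$ at this time but not in $Y$. Every disc in $(z,h]$ that is off $a$ in $Y$ is also off $a$ at the halt. So $z$ exists and $3u/4\le m+o(m)$, and at most $m-3u/4+o(m)$ of the discs $<z$ are off $a$. Since $z$ has yet to move, the halt is the base of a clearing of height $z-1$ and size
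$$ \alpha\ge h-u-(m-3u/4)-o(m)\ge h-4m/3-o(m). $$
By Lemma 6 there is a later halt, of height at least $\alpha-\eta$, on another peg. Between the two halts at least $\alpha-m-2\eta$ discs pass from $a$ to that peg, which takes $\Phi(\alpha-m-2\eta)$ moves by (F2).

Apply this argument six times in succession. By (\ref{asym}) and the inequalities $2^t\le\varphi(t)\le1.062\cdot2^t$, the number of remaining moves is at least
$$ \sum_{i=1}^6\Phi\left(n-m-\frac{4im}{3}-o(m)\right)\ge\frac{(1-o(1))\Phi(n)}{2\cdot1.062}\sum_{i=1}^62^{-4i/3}. $$
The last sum exceeds $0.655$, which proves (\ref{tail}). By reversing time, the same bound holds before such a halt when the path starts from $X$.

By Lemma 2, the path consists of $O(1)$ $(n-\eta)$-runs. Those that are not long move only $o(\eta)$ of the $\eta$ largest discs. Suppose that the path starts from $X$. Then for all $a\ne b$ some disc goes from $a$ to $b$ while moving only in long runs. List the pegs avoided by the long runs, in order, omitting immediate repetitions. This list is not a subsequence of $(a,b)$, because the disc in question can neither leave $a$ in a run avoiding $a$ nor reach $b$ in a run avoiding $b$. So the list has at least three terms.

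We thus have three halts of height $n-\eta$, with successive ones on different pegs. Between two successive ones, at least $n-2m-3\eta$ discs pass from one peg to the other. By (F2) and (\ref{tail}),
$$ d(X,Y)\ge\left(0.305+\tfrac14+\tfrac14+0.305-o(1)\right)\Phi(n). $$

If the path starts from $0^n$, the same argument shows that the list is not a subsequence of $(0,b)$ for any $b\ne0$. So there is a halt on a peg other than $0$, followed by a halt on a different peg. Reaching the first takes at least $\Phi(n-m-2\eta)$ moves, and hence
$$ d(0^n,Y)\ge\left(\tfrac12+\tfrac14+0.305-o(1)\right)\Phi(n). $$
This proves the theorem. \qed

We have not tried to optimize the constants in Theorem 3. The exact asymptotics of the average distance, which would be the four-peg counterpart of $\frac{466}{885}$, remain to be found.

\end{document}
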